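\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\sq}{\mathrm{sq}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\ee}{\mathrm{e}}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\begin{document}
\title[Subgroup growth of Fuchsian groups]{Subgroup growth of Fuchsian groups in the full range of parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Our aim is to describe, for all values of the parameters, the growth of the number $s_n(\Gamma)$ of index $n$ subgroups in the groups
\begin{multline*}
\Gamma=\Big\langle x_1,\dots,x_r,y_1,\dots,y_s,u_1,v_1,\dots,u_t,v_t\,\big|\\
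x_1^{a_1}=\dots=x_r^{a_r}=x_1\cdots x_r\,y_1^{e_1}\cdots y_s^{e_s}[u_1,v_1]\cdots[u_t,v_t]=1\Big\rangle .
\end{multline*}
These are the Fuchsian groups in the wide sense of M\"uller and Schlage-Puchta \cite{MSP}. Put
\[
\mu=\sum_i\Big(1-\frac1{a_i}\Big)+s+2t-2,\qquad \alpha=\mu-\sum_j\Big(1-\frac2{e_j}\Big).
\]
The main theorem of \cite{MSP} is an asymptotic expansion for $s_n(\Gamma)$, of size $(n!)^{\mu+o(1)}$, under the hypothesis $\alpha>0$. For classical Fuchsian groups, where $\alpha=\mu$, see also Liebeck and Shalev \cite{LiSh}. Beyond this range, \cite[Theorem D]{MSP} settles the case $r=t=0$, $\alpha<0$; for torus knot groups see also \cite{BP}. The character bounds of \cite{MSP} have since been sharpened in several directions \cite{LaSh,TT,OTT}, but we know of no extension of the range of parameters. We show that the true threshold is given by an invariant $\omega\ge\alpha$, and we determine the growth above, at and below it.

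Some groups can be set aside. If one of the $a_i$ is infinite, then $\Gamma$ is a free product of cyclic groups, and \cite{M96} applies. Virtually abelian groups have polynomial subgroup growth. For the remaining groups put $\beta=2-\sum_i(1-1/a_i)$. If $t\geq1$, $s=0$ or $\beta\le0$, then $\alpha>0$. Hence we assume throughout that \emph{$\Gamma$ is not virtually abelian, and}
\[
t=0,\qquad s\ge1,\qquad \beta>0,\qquad 2\le a_i<\infty,\qquad 2\le e_1\le\dots\le e_s .
\]
Then $r\le 3$, and $\Gamma$ arises by adjoining roots $y_j^{e_j}=z_j$ to the group
\[
\Lambda=\big\langle x_i,z_j\,\big|\,x_i^{a_i}=x_1\cdots x_rz_1\cdots z_s=1\big\rangle\cong C_{a_1}*\dots*C_{a_r}*F_{s-1}.
\]
Let $m_\Gamma$ be the least common multiple of the $a_i$ (equal to $1$ if $r=0$). Put $L=m_\Gamma$ if $r\le2$ and $L=2/\beta$ if $r=3$, and define
\[
\omega=\alpha+\Big(1-\frac2{e_1}\Big)\Big(\beta-\frac2L\Big).
\]
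Let $\delta=2$ if all $a_i$ are odd and all $e_j$ are even, and $\delta=1$ otherwise. Write $T_a(n)=|\Hom(C_a,S_n)|$.

\begin{thmA}
If $\omega>0$, there are constants $c_i$ such that $s_n(\Gamma)$ has the asymptotic expansion
\[
s_n(\Gamma)\approx\delta\,n\,(n!)^{s-2}\prod_{i=1}^rT_{a_i}(n)\,\Big\{1+\sum_{i\ge1}c_i\,n^{-i/m_\Gamma}\Big\}.
\]
In particular, $s_n(\Gamma)\sim\delta s_n(\Lambda)$.
\end{thmA}

This is the expansion of \cite{MSP}, with the main term in the form produced by the proof given there. For $\omega\le0$, a virtually free quotient of $\Gamma$ enters. If $r=1$, put
\[
\bar\Gamma=C_{a_1e_1}*C_{e_2}*\dots*C_{e_s},\qquad \nu=|\{j:e_j=e_1\}|.
\]
If $r\in\{0,3\}$, or if $r=2$ and $a_1=a_2$, put $\nu=1$ and
\[
\bar\Gamma=\big\langle x_i\,\big|\,x_i^{a_i}=x_1\cdots x_r=1\big\rangle*C_{e_1}*\dots*C_{e_s};
\]
here the first factor is finite of order $L$.

\begin{thmB}
Let $\omega\le0$, and suppose that $r\ne2$ or $a_1=a_2$. Then
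\[
s_n(\Gamma)\sim\delta s_n(\Lambda)+\nu s_n(\bar\Gamma).
\]
\end{thmB}

The right-hand side is explicit. If $H_1,\dots,H_p$ are finite and $\Delta=H_1*\dots*H_p*F_u$ is not virtually cyclic, then $s_n(\Delta)\sim n(n!)^{u-1}\prod|\Hom(H_i,S_n)|$, and the asymptotics of each factor is known \cite{M96,M97}. For instance,
\[
T_a(n)\sim K_a\,(n/\ee)^{n(1-1/a)}\exp\Big(\sum_{d\mid a,\;d<a}n^{d/a}/d\Big),
\]
with $K_a=a^{-1/2}$ for odd $a$ and $K_a=a^{-1/2}\ee^{-1/(2a)}$ for even $a$.

One family remains. Let $\Gamma_M$ be the quotient of $\Gamma$ by the normal closure of the intersection of all subgroups of index at most $M$ in $\Lambda$. It is the fundamental group of a finite tree of finite groups, and so is virtually free.

\begin{thmC}
Let $\omega\le0$, $r=2$ and $a_1\neq a_2$. Then, for every sufficiently large fixed $M$,
\[
s_n(\Gamma)\sim\delta s_n(\Lambda)+s_n(\Gamma_M),\qquad s_n(\Gamma_M)=(n!)^{\mu-\omega/2}\,\gamma^{n}\,\ee^{o(n)}.
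\]
Here $\log\gamma$ is the maximum of the function \eqref{Psi} on a finite-dimensional simplex.
\end{thmC}

In Theorems B and C, the term $\delta s_n(\Lambda)$ is negligible if $\omega<0$. In all cases,
\[
\lim_{n\to\infty}\frac{\log s_n(\Gamma)}{\log n!}=\mu+\max(0,-\omega/2).
\]
Here are three examples.
\begin{enumerate}
\item For $\langle y_1,y_2\mid(y_1^ey_2^e)^a=1\rangle$ we have $\omega=2(a+1-e)/(ae)$. Theorem A applies for all $e\le a$, whereas $\alpha>0$ forces $e\le3$. For $e>a+1$ we get $s_n(\Gamma)\sim2s_n(C_{ae}*C_e)$.
\item The group $\langle y_1,y_2,y_3\mid y_1^3y_2^3y_3^3=1\rangle$ has $\omega=\alpha=0$ and $s_n(\Gamma)\sim n!\exp(3n^{1/3})/(6\sqrt3\,\pi)$.
\item For $\langle x_1,x_2,y\mid x_1^a=x_2^a=x_1x_2y^a=1\rangle$ with $a\ge3$, the two terms in Theorem B coincide, and $s_n(\Gamma)\sim2s_n(C_a*C_a)$.
\end{enumerate}
Theorem C is less explicit than Theorem B. We do not evaluate the factor $\ee^{o(n)}$, and for $\omega=0$ we do not decide in general which term dominates. An example in Subsection~\ref{last} has $\gamma<1$, so Theorem B has no analogue for this family with a free product of finite groups in place of $\bar\Gamma$.

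The paper is organized as follows. Section~\ref{S2} contains estimates for characters and root numbers. In Section~\ref{S3}, actions of $\Lambda$ are viewed as ribbon graphs, and $\omega$ emerges from an extremal problem for the planar ones. Section~\ref{S4} contains the main step. There we cut out a subgraph containing all short cycles of the $z_j$, count these subgraphs by genus, and apply character theory only to what is left. Counting embedded subgraphs is a familiar method for random covers, see \cite{MP,PZ}; here it is needed for subgraphs of every size up to $n$. Section~\ref{S5} treats actions with small orbits, refining the linear optimization used for virtually free groups in \cite{SP}. The theorems are deduced in Section~\ref{S6}.

\medskip
\noindent{\bf Some notation.} Permutations act on the right. We put
\[
k=r+s,\qquad \kappa_j=1-1/e_j,\qquad E=e_1\cdots e_s,\qquad \rho=\mu-\omega/2 .
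\]
We have $\mu=s-\beta\ge0$. Equality occurs only for $r=0$, $s=2$ and for $r=2$, $s=1$, $a_1=a_2=2$, and then $\omega<0$. Thus $\omega\ge0$ implies $\mu>0$, and $\omega\le0$ implies $\rho>0$. The letters $C$ and $\eta$ denote positive constants, large and small respectively, which may change from line to line. They depend only on $\Gamma$ and on parameters declared to be fixed. We set $0^0=1$.

Write $h_n(\Delta)=|\Hom(\Delta,S_n)|/n!$ and $G_n=h_n(\Lambda)=(n!)^{s-2}\prod T_{a_i}(n)$. Let $r_q(z)$ be the number of $q$-th roots of a permutation $z$. A finite $\Lambda$-set $X$ extends to $\Gamma$ in $W(X)=\prod_jr_{e_j}(z_j)$ ways. Its \emph{weight} is $\wt(X)=W(X)/|\Aut X|$, and the weight of a family of $\Lambda$-sets is the sum over its isomorphism classes. So $h_n(\Gamma)$ is the weight of all $\Lambda$-sets of size $n$. It also equals $G_n\,\EE W$, for $X$ uniformly distributed in $\Hom(\Lambda,S_n)$. Unless stated otherwise, an \emph{orbit} is a finite transitive $\Lambda$-set.

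\section{Characters and root number functions}\label{S2}

\subsection{Character estimates}
For independent, conjugation invariant random elements $\sigma_1,\dots,\sigma_p$ of $S_n$, the formula of Frobenius reads
\begin{equation}\label{Frob}
n!\;\PP(\sigma_1\cdots\sigma_p=1)=\sum_\chi\chi(1)^{2-p}\prod_i\EE\chi(\sigma_i),
\end{equation}
where $\chi$ runs over the irreducible characters. We quote three results, in which $\varepsilon>0$, $a\ge2$ and $\ell$ are fixed.
\begin{itemize}
\item[(a)] $\sum_\chi\chi(1)^{-\varepsilon}=2+O(n^{-\varepsilon})$; see \cite{LiSh}.
\item[(b)] If $x$ is a uniformly random solution of $x^a=1$ in $S_n$, then $\EE|\chi(x)|\le C\chi(1)^{1/a+\varepsilon}$; see \cite[Theorem B(ii)]{MSP}.
\item[(c)] If $z$ has $n^{o(1)}$ cycles of length less than $\ell$, then $|\chi(z)|\le\chi(1)^{1/\ell+o(1)}$. Moreover,
\[
\mathcal D(\lambda):=\frac{(n-1)!}{\prod_{i\le\sq}(\lambda_i-i)!\,(\lambda'_i-i)!}\le\chi_\lambda(1)^{1+o(1)},
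\]
where $\sq$ is the side of the Durfee square of $\lambda$; see \cite[Theorems 1.1 and 2.2]{LaSh}.
\end{itemize}
The next lemma combines the idea of the induction in \cite{LaSh} with the use of $\sq$ in \cite[Section 2]{MSP}.

\begin{lemma}\label{rim}
Given $\varepsilon>0$, there exist $C$, $\ell_0$ and $\vartheta\in(0,\frac12)$ with the following property. Let $\ell\ge\ell_0$, and prescribe a sequence of lengths, $b$ of which are less than $\ell$. Then the number $N$ of ways of successively removing rim hooks of these lengths from a partition $\lambda$ is at most $C(Cb)^{\vartheta b}\chi_\lambda(1)^\varepsilon$.
\end{lemma}

\begin{proof}
We have $N\le\chi_\lambda(1)$, so we may assume that $n=|\lambda|$ is large and that $\chi_\lambda(1)\ge n-1$. Take $2\,\sq$ counters, with initial values $\lambda_i-i+\frac12$ (arms) and $\lambda_i'-i+\frac12$ (legs). Write these values as $np_i$, so that $\sum p_i=1$. Removing a rim hook of length $d$ either lowers one counter by $d$, or deletes an arm and a leg whose values add up to $d$. For given $d$, each counter takes part in at most one possible move.

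Give a move the mass $\prod p_i^{t_i/\ell}$, where $t_i$ is the amount by which the $i$-th counter drops. The moves available at one step have total mass at most $1$ if $d\ge\ell$, and at most $2\,\sq$ otherwise. Along any sequence of moves the product of the masses is at least $H^{-1/\ell}$, where $H=\prod p_i^{-np_i}$. Hence $N\le(2\,\sq)^bH^{1/\ell}$.

By Stirling's formula, $H\le nC^{\sq}\mathcal D(\lambda)$. Filling the Durfee square along its antidiagonals shows that $\chi_\lambda(1)\ge2^{(\sq-1)^2}$. By (c), $H$ is therefore at most an absolute power of $\chi_\lambda(1)$. Also $(2\,\sq)^b\,2^{-\varepsilon(\sq-1)^2}\le(Cb)^{b/2}$. So $N\le(Cb)^{b/2}\chi_\lambda(1)^{2\varepsilon}$ for large $\ell$. Interpolating with $N\le\chi_\lambda(1)$ gives $N\le(Cb)^{(1-\varepsilon)b/2}\chi_\lambda(1)^{3\varepsilon}$, and we rename $\varepsilon$.
\end{proof}

\subsection{Root numbers}
Let $P$ be a polynomial of degree $p$ with non-negative coefficients and non-zero linear term. By \cite{Hay}, the Taylor coefficients $f_n$ of $\ee^P$ satisfy
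\begin{equation}\label{Hay}
f_{n-1}/f_n\asymp n^{1/p}\qquad(n\ge1).
\end{equation}
In particular, $T_a(n)/T_a(n-1)\asymp n^{1-1/a}$ and $G_n/G_{n-1}\asymp n^\mu$. We also have $G_n=(n!)^\mu\ee^{o(n)}$.

Fix $q\ge2$ and put $\kappa=1-1/q$. If $z$ has $c_d$ cycles of length $d$, then $r_q(z)=\prod_dr_{q,d}(c_d)$, where
\[
\Phi_d(u):=\sum_{c\ge0}r_{q,d}(c)\frac{u^c}{d^cc!}=\exp\Big(\sum_{f\mid q,\ (d,q/f)=1}\frac{u^f}{df}\Big).
\]
Let $q_d$ be the least $f$ in the last sum; it divides all the others.

\begin{lemma}\label{roots}
\begin{enumerate}
\item For all $d$, $c$ and $u\ge1$ we have $d^c\Phi_d^{(c)}(u)\le\big(C(u^q+dc)\big)^{\kappa c}\Phi_d(u)$. In particular, $r_{q,d}(c)\le(Cdc)^{\kappa c}$.
\item Let $d$ be fixed. Then $r_{q,d}(c)>0$ if and only if $q_d\mid c$. For such $c$,
\[
r_{q,d}(c+q_d)\asymp(c+1)^{\kappa q_d}r_{q,d}(c),\qquad\log r_{q,d}(c)=\kappa c\log(dc/\ee)+O(\sqrt c).
\]
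\item Let a list of $F$ positive integers with sum at most $v$ be given, and let $N\le n$, $n\geq2$. For $\pi\in S_N$, consider the permutations $z\in S_n$ whose cycle lengths are those in the list together with those of $\pi$, the latter increased by non-negative integers of sum at most $v$. Let $\bar r(\pi)$ be the maximum of $r_q(z)$ over these $z$, or $0$ if there are none. Then $\EE\bar r(\pi)\le n^CC^vv^{\kappa F}$ for uniformly distributed $\pi$.
\item Let $b$ be fixed and $N\le n$. Let $\pi\in S_{m'}$, with $m'\le m$, satisfy $\pi^b=1$ and have $c_d$ cycles of length $d$. Then
\[
\sum_{z\in S_N,\ z^b=1}r_q(z\oplus\pi)\le T_{bq}(N)\prod_{d\mid b}\big(C\max(n^{d/b},m)\big)^{\kappa c_d}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $c\geq1$, $U=u^q+dc$ and $\tau=dcU^{-\kappa}\le U^{1/q}$. Then
\[
\log\Phi_d(u+\tau)-\log\Phi_d(u)\le C\tau U^\kappa/d=Cc.
\]
Now use $\Phi_d^{(c)}(u)\le c!\,\tau^{-c}\Phi_d(u+\tau)$. For the second claim, note that $r_{q,d}(c)\le d^c\Phi_d^{(c)}(1)$.

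(ii) Apply \eqref{Hay} in the variable $u^{q_d}$. In the last formula, the upper bound comes from evaluating $\Phi_d$ at $u=(dc)^{1/q}$. The lower bound comes from a single term of the exponential series in which all but $O(1)$ factors have $f=q$.

(iii) The mean of a class function $\varphi$ on $S_N$ is
\[
\sum_c\frac1{c!}\sum_{d_1'+\dots+d_c'=N}\frac{\varphi(d_1',\dots,d_c')}{d_1'\cdots d_c'}.
\]
Bound $\bar r$ by the sum over all increments $t_i$, and put $d_i=d_i'+t_i$. We have $1/d_i'\le(1+t_i)/d_i$ and $\sum_{\sum t_i\le v}\prod(1+t_i)\le2^v4^c$. If $d$ occurs $f_d$ times in the list, this gives
\[
\EE\bar r\le2^v\prod_{d\le n}\sum_{c\ge0}\frac{4^c\,r_{q,d}(f_d+c)}{d^cc!}=2^v\prod_{d\le n}d^{f_d}\Phi_d^{(f_d)}(4).
\]
Now apply (i), noting that $\prod_{d\le n}\Phi_d(4)\le n^C$.

(iv) The sum is $N!$ times the coefficient of $\xi^N$ in
\[
\prod_{d\mid b}d^{c_d}\Phi_d^{(c_d)}(\xi^d)=P(\xi)\prod_{d\mid b}\Phi_d(\xi^d),
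\]
where $P$ is a polynomial with non-negative coefficients. The last product is the exponential generating function of $T_{bq}$. By \eqref{Hay}, the sum is at most $T_{bq}(N)P(Cn^{1/(bq)})$, and (i) applies.
\end{proof}

\section{Ribbon graphs and extremal orbits}\label{S3}

\subsection{Ribbon graphs}
Put $(\pi_1,\dots,\pi_{k-1})=(x_1,\dots,x_r,z_1,\dots,z_{s-1})$ and $w=\pi_1\cdots\pi_{k-1}=z_s^{-1}$. We set $a_i=\infty$ for $i>r$. Under the uniform distribution on $\Hom(\Lambda,S_n)$, the $\pi_i$ are independent.

A \emph{graph} is a finite set with one partial injection for each $\pi_i$, drawn as directed edges of colour $i$. We require that there be no isolated vertices, and that for $i\le r$ each edge of colour $i$ lie on a cycle of that colour whose length divides $a_i$. The $\Lambda$-sets are the graphs with no edge missing.

Order the half-edges at each vertex cyclically as $1^{\rm out},1^{\rm in},2^{\rm out},2^{\rm in},\dots$. This defines a ribbon graph. A boundary walk leaves each vertex along the first half-edge present after the one by which it arrived. A walk which skips some missing half-edge is called a \emph{hole}. The other walks are the complete cycles of the $\pi_i^{-1}$ and of $w$. Those belonging to one of $z_1,\dots,z_s$ are called \emph{faces}.

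Consider a connected graph with $m$ vertices and $\epsilon_i$ edges of colour $i$. Let $g$ be its genus, $g^*=\max(g-1,0)$, and let $B$ be its number of holes. Let $F_j$ be the number of faces belonging to $z_j$, and $F=\sum F_j$. Put $\partial=\sum(1-d/a_i)$, summed over the cycles of $x_1,\dots,x_r$, where $d$ is the length of the cycle. Euler's formula gives
\begin{equation}\label{psi}
\psi:=m-\sum_i\Big(1-\frac1{a_i}\Big)\epsilon_i=2-2g-F-B-\partial .
\end{equation}
For an orbit, $B=0$ and $\psi=-\mu m$.

\begin{lemma}\label{count}
Summing over the isomorphism classes of graphs $K$ with $v$ vertices, we have
\[
\sum_K\frac1{|\Aut K|}\prod_{\text{\rm components}}v^{1-2g^*}\le C^v .
\]
\end{lemma}

\begin{proof}
The numbers $U_g(N)$ of rooted one-face maps of genus $g$ with $N$ edges satisfy the recursion \cite{HZ}
\[
(N+1)U_g(N)=(4N-2)U_g(N-1)+(N-1)(2N-1)(2N-3)U_{g-1}(N-2).
\]
By induction, $U_g(N)\le5^NN^{2g}$. Every connected ribbon graph arises from a one-face map of the same genus by adding non-crossing chords in the face. So there are at most $C^mm^{2g}$ connected graphs of genus $g$ with $m$ vertices. For $m\le v$ we have $m^{2g}v^{1-2g^*}\le m^2v$, and $g\le km$. Hence the sum is at most the coefficient of $\xi^v$ in $\exp\big(v\sum_{m\ge1}(C\xi)^m\big)$. Evaluate at $\xi=1/(2C)$.
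\end{proof}

\subsection{Extremal orbits}
For an orbit $O$ of size $m$, put $D(O)=\sum_jF_j/e_j+\partial+2\min(g,1)$. By \eqref{psi},
\begin{equation}\label{D}
2g^*-1+\sum_j\kappa_jF_j=\mu m+1-D(O).
\end{equation}
Call $O$ \emph{extremal} if $m=L$, $g=\partial=0$, and $z_j$ acts trivially whenever $e_j>e_1$.

\begin{lemma}\label{extremal}
Extremal orbits exist. If $\omega>0$, then $D(O)>1$ for all orbits $O$. If $\omega\le0$, then $D(O)\ge1+\omega|O|/2$, with equality precisely for the extremal ones.
\end{lemma}

\begin{proof}
For $r=0$ take one point, and for $r=1$ let $x_1=z_1^{-1}$ be an $a_1$-cycle. For $r=3$ take the regular action of the finite triangle group. For $r=2$, cut $1,\dots,L$ into consecutive blocks of length $a_1$, and let $x_1$ cycle each block upwards. Likewise let $x_2$ cycle consecutive blocks of length $a_2$ downwards, and put $z_1=(x_1x_2)^{-1}$. This action is transitive, and $z_1$ has at least $L-L/a_1-L/a_2+2$ cycles, so $g=0$. In each case the $z_j$ not mentioned act trivially.

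If $g\ge1$, then $D>2$ and there is nothing to prove. Let $g=0$. By \eqref{psi},
\begin{equation}\label{ram}
0\le\sum_j(m-F_j)=\beta m-2+\partial .
\end{equation}
Since $\omega/2=\sum_j1/e_j-\beta/e_1-(1-2/e_1)/L$, it follows that
\begin{equation}\label{Dineq}
D-1-\frac{\omega m}2\ \ge\ \Big(1-\frac2{e_1}\Big)\Big(\frac mL-1\Big)+\Big(1-\frac1{e_1}\Big)\partial .
\end{equation}
Equality holds if and only if $z_j$ is trivial whenever $e_j>e_1$.

If $\partial\ge1$, the right-hand side is positive. Otherwise at most one cycle of an $x_i$ is shorter than $a_i$. Let its length be $a_i/q$, with $q=1$ if there is no such cycle, so that $\partial=1-1/q$. Then $qm\ge L$. Indeed, for $r\le2$ every $a_i$ divides $qm$, and for $r=3$ we get $\beta m\ge1+1/q\ge2/q$ from \eqref{ram}. So the right-hand side of \eqref{Dineq} is at least $(1-1/q)/e_1\ge0$. It vanishes only if $\partial=0$ and either $m=L$ or $e_1=2$.

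Finally let $e_1=2$ and $\omega\le0$, that is, $1+\sum_{j\ge2}2/e_j\le\beta$. As $\Gamma$ is not virtually abelian, this forces $r\le1$ and $e_2>2$. In the case of equality $z_2,\dots,z_s$ are then trivial, and again $m=L$.
\end{proof}

\section{Actions with many short cycles}\label{S4}

In this section $\omega\ge0$, so that $\mu>0$ and $k\ge3$. Put $\varepsilon=\min(\mu,1)/(10k)$, take $\vartheta$ and $\ell_0$ from Lemma~\ref{rim}, and fix $\ell>\max(\ell_0,L,1/\varepsilon)$. A cycle is \emph{short} if its length is less than $\ell$. A $\Lambda$-set of size $n$ is \emph{generic} if each $z_j$ has at most $(\log n)^2$ points in short cycles. Let $n_0(X)$ be the number of points of $X$ in extremal orbits if $\omega=0$, and let $n_0(X)=0$ if $\omega>0$.

\begin{proposition}\label{main}
To each $\Lambda$-set $X$ one can assign a subgraph $K(X)$, containing all short cycles of the $z_j$ and all orbits of size at most $L$, such that the following holds. The sets $X$ of size $n\geq2$ for which $K(X)$ has $v$ vertices and $n_0(X)=n_0$ have weight at most
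\[
n^CC^v\,v^{-\eta(v-n_0)}\,(v/n)^{\mu n_0}\,G_n .
\]
\end{proposition}

\subsection{Induced permutations}
Call a subgraph $K$ of $X$ \emph{saturated} if, with each edge of colour $1$, it contains the path with colours $1,2,\dots,k-1$ that starts with this edge. Every edge lies in a connected saturated subgraph of bounded size.

Let $K$ be saturated. Let $Y$ and $Y'$ be the sets of points of $X$ whose outgoing, respectively incoming, edge of colour $1$ is not in $K$. Put $\sigma=\pi_2\cdots\pi_{k-1}$. For $p\in Y'$, let $pA_1$ be the first of the points $p,p\pi_1,p\pi_1^2,\dots$ which lies in $Y$. Let $pA_2$ be the first of $p\sigma,p\sigma w,p\sigma w^2,\dots$ which lies in $Y$. Then $A_1,A_2:Y'\to Y$ are bijections depending only on $K$ and $\sigma$. The permutations induced on $Y$ by $\pi_1$ and $w$ (the first return maps) are $\pi_1'=(\pi_1|_Y)A_1$ and $w'=(\pi_1|_Y)A_2$. Hence
\begin{equation}\label{induced}
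w'=\pi_1'\sigma',\qquad\text{where }\sigma'=A_1^{-1}A_2 .
\end{equation}

Let $K^+$ consist of $K$ and all edges of $X$ of colours $\ge2$. Following the boundary walks, one sees that the holes of $K^+$ correspond to the cycles of $\sigma'$. The length of the cycle is the number of half-edges $1^{\rm out}$ skipped by the hole. In any graph, call a hole \emph{short} if it skips only half-edges of colour $1$, and fewer than $\ell$ outgoing ones. We denote the number of short holes by $B_0$.

The case $r=2$, $s=1$, in which $\sigma=x_2$, will be called \emph{special}. In this case a saturated graph $K$ contains the edges of colour $2$ at all its vertices. So $\sigma'$ is the direct sum of the restriction of $x_2$ to the points outside $K$, and of a permutation $\sigma_K$ which is determined by $K$ and has $B_0$ short cycles.

\subsection{The subgraph $K(X)$}
Fix an integer $R>\max(\ell,(e_s+\ell)/\mu)$. A \emph{step} of a face of $X$ is one of its edges, or, for a cycle of $w$, one of its paths with colours $1,\dots,k-1$. Start with the empty graph, and apply the following rules as long as possible, passing to the smallest saturated subgraph after each application.
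\begin{itemize}
\item[(R1)] If a face of $X$ is not contained in $K$, but has fewer than $R$ steps not contained in $K$, add it.
\item[(R2)] If a component of $K$ has fewer than $R$ vertices and is not an orbit, add a missing edge at one of its vertices.
\end{itemize}
Each use of (R1) creates a new face of $K$. The sum of $\max(0,kR-\text{number of edges})$ over the components grows by at most $kR$ under (R1), and drops under (R2). So the resulting graph has at most $CF$ vertices.

In the special case, this graph is $K(X)$. Otherwise we also add the edges of all short holes of $K^+$, and complete the cycles of the $x_i$ through them. This adds no edge of colour $1$. By saturation, it adds boundedly many edges for each short hole. Afterwards the short holes of $K=K(X)$ are exactly those of $K^+$. The graph $K$ has the following properties.
\begin{itemize}
\item[(P1)] Within each orbit of $X$, it has at most $C(F+B_0)$ vertices, where $F$ and $B_0$ are counted in that orbit.
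\item[(P2)] Each component has a face or a short hole, and in the special case it has a face. A component with fewer than $R$ vertices is an orbit or has no face.
\item[(P3)] $w'$ has no short cycle. If $r=0$, neither has $\pi_1'$. Outside the special case, $\sigma'$ has exactly $B_0$ short cycles.
\end{itemize}
For the last claim of (P2), note that a face in such a component has fewer than $R$ steps. It was therefore present when the rules terminated, and (R2) did not apply to its component. The first two claims of (P3) hold because (R1) did not apply. Clearly $K$ contains all short faces and all orbits of size at most $L$.

Every component of $K$ satisfies
\begin{equation}\label{psineg}
\psi\le0 .
\end{equation}
If $F+B\ge2$, this follows from \eqref{psi}. If $F=1$ and $B=0$, the component is an orbit. In the remaining case we have $F=0$ and a single hole, which is short, so we are not in the special case. Only edges of colour $1$ are missing, and $\psi\le m-m\sum_{i\ge2}(1-1/a_i)\le0$.

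\subsection{Proof of Proposition~\ref{main}}
Fix a graph $K$ with $v$ vertices which occurs as $K(X)$, and a placement of its vertices among the $n$ points. For the moment $F_j$, $B_0$ and $\psi$ denote totals over the components. Let $X$ be uniformly random. By \eqref{Hay} and the inequality $n!/(n-i)!\ge(n/\ee)^i$,
\begin{equation}\label{emb}
n^v\,\PP(K\subseteq X)\le C^vn^{\psi}.
\end{equation}
Let $\mathcal E$ be the event (P3). We claim that
\begin{equation}\label{cond}
\EE\big(W\mathbf 1_{\mathcal E}\mid K\subseteq X\big)\le n^CC^v\,v^{\sum\kappa_jF_j+\vartheta B_0}.
\end{equation}

Condition on $K\subseteq X$. For $i>r$, let $\pi_i'$ be the permutation induced by $\pi_i$ on the points whose outgoing edge of colour $i$ is not in $K$. It is uniformly distributed. If $r\ge1$, then $\pi_1'$ is a uniformly random solution of $x^{a_1}=1$ on $Y$. All these permutations are independent. The cycles of $z_j$ are its $F_j$ faces in $K$, together with the cycles of the corresponding induced permutation ($w'$ if $j=s$), lengthened by at most $v$ in total. So $r_{e_j}(z_j)$ is bounded by the function $\bar r$ of Lemma~\ref{roots}(iii), evaluated at the induced permutation.

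Let $\mathbf c$ be a class of $\mathrm{Sym}(Y)$ without short cycles. Suppose first that $r\ge1$ and that the case is not special. Condition further on $\pi_2,\dots,\pi_{k-1}$, and assume that $\sigma'$ has $B_0$ short cycles. By \eqref{induced} and \eqref{Frob},
\begin{equation}\label{density}
\PP(w'\in\mathbf c)=\frac{|\mathbf c|}{|Y|!}\sum_\chi\frac{\EE\chi(\pi_1')\,\chi(\sigma')\,\chi(\mathbf c)}{\chi(1)}\le C(CB_0)^{\vartheta B_0}\,\frac{|\mathbf c|}{|Y|!}.
\end{equation}
Here we have bounded $\chi(\sigma')$ and $\chi(\mathbf c)$ by the Murnaghan--Nakayama rule and Lemma~\ref{rim}, and $\EE\chi(\pi_1')$ by (b). What remains is $\sum\chi(1)^{-1/2+3\varepsilon}$, which is bounded by (a).

If $r=0$, the same argument applies with $\pi_1'$ conditioned to lie in any class without short cycles.

In the special case we average over $x_2$ outside $K$ instead of conditioning on it. Removing the cycles of $\sigma_K$ by the Murnaghan--Nakayama rule and then using (b), we get
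\[
\EE|\chi(\sigma')|\le C(CB_0)^{\vartheta B_0}\chi(1)^{1/a_2+2\varepsilon}.
\]
What remains now is $\sum\chi(1)^{-\mu+4\varepsilon}$, so the bound in \eqref{density} holds again.

Thus, on $\mathcal E$, the joint law of the cycle types of the permutations induced by $z_1,\dots,z_s$ is at most $C(CB_0)^{\vartheta B_0}$ times that of independent uniform permutations. Lemma~\ref{roots}(iii) now gives \eqref{cond}.

We multiply \eqref{emb} and \eqref{cond}, divide by $|\Aut K|$, and sum over $K$ by Lemma~\ref{count}. By \eqref{psineg} we may replace $n^\psi$ by $v^\psi$ in each component. If $\omega=0$, we keep the extra factor $(v/n)^{\mu L}$ for each extremal orbit. By \eqref{psi}, a component then contributes $v^\xi$, where
\[
\xi=1-2\min(g,1)-B-\partial-\sum_jF_j/e_j+\vartheta B_0 .
\]
We claim that $\xi<0$, except that $\xi=0$ for extremal orbits when $\omega=0$. Suppose that $\xi\ge0$. Then $g=0$, and (P2) rules out $B>B_0$. If $B=0$, the component is an orbit with $\xi=1-D$, and Lemma~\ref{extremal} applies.

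Otherwise $B=B_0=1$, since $\vartheta<\frac12$, and $F/e_s+\partial<\frac12$. So $-\psi=F+\partial-1\le e_s$. On the other hand, fewer than $\ell$ edges are missing from the component, so that $-\psi\ge\mu m-\ell$. Hence $m<R$, and $F=0$ by (P2). But then $\psi=1-\partial>0$, contrary to \eqref{psineg}. This proves the claim.

Only finitely many values of $\xi$ exceed $-1$, and $\xi\le1-(F+B_0)/e_s$. Therefore $\xi<0$ implies $\xi\le-\eta(F+B_0)$. By (P1), the sum of $\xi$ over all components is at most $-\eta(v-n_0)$, and the proposition follows.\qed

\section{Actions with small orbits}\label{S5}

In this section $\omega\le0$. For $M\ge L$, let $b_n(M)$ be the weight of the $\Lambda$-sets of size $n$ whose orbits all have size at most $M$.

\subsection{A variational problem}
Let $p=(p_O)$ be a probability vector on a finite set of orbits. Let $c_{j,d}(O)$ be the number of $d$-cycles of $z_j$ on $O$, and put $v_{j,d}=\sum_Op_O\,d\,c_{j,d}(O)/|O|$. Define
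\begin{equation}\label{Psi}
\Psi(p)=\sum_O\frac{p_O}{|O|}\log\frac{|O|}{p_O|\Aut O|}+\sum_{j,d}\frac{\kappa_j}d\,v_{j,d}\log v_{j,d}.
\end{equation}
Let $\log\gamma$ be the maximum of $\Psi$ over the vectors supported on extremal orbits. A vector of this kind attaining it is called a \emph{maximizer}. For a $\Lambda$-set $X$, let $p_O(X)$ be the proportion of its points lying in copies of $O$.

\begin{lemma}\label{var}
For fixed $M$ we have $b_n(M)=(n!)^\rho\gamma^n\ee^{o(n)}$. For fixed $u>0$, all but an exponentially small fraction of $b_n(M)$ comes from sets $X$ for which $p(X)$ is within $u$ of a maximizer, in the $\ell^1$-norm.
\end{lemma}

\begin{proof}
Let $X$ contain $N_O$ copies of $O$, so that $|\Aut X|=\prod N_O!\,|\Aut O|^{N_O}$. If $W(X)>0$, Lemma~\ref{roots}(ii) gives
\begin{equation}\label{logwt}
\log\wt(X)=\sum_ON_O\Big(\sum_j\kappa_jF_j(O)-1\Big)\log\frac n\ee+n\Psi(p(X))+O(\sqrt n).
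\end{equation}
By \eqref{D} and Lemma~\ref{extremal}, the bracket equals $\rho|O|$ for extremal $O$ and is smaller otherwise. There are only $n^{O(1)}$ classes $X$, and $\Psi$ is continuous. For the lower bound, approximate a maximizer by multiplicities divisible by $E$, and add $O(1)$ one-point orbits; this ensures $W(X)>0$.
\end{proof}

We also need a local comparison. Let $X$ have at most $n$ points, orbits of size at most $M$, and positive weight, and let it contain $\gg n$ copies of an extremal orbit $O$. By Lemma~\ref{roots}(ii), adding or removing $E$ copies of $O$ multiplies the weight by a factor $\asymp n^{\rho LE}$ or $\asymp n^{-\rho LE}$, respectively. Adding a one-point orbit divides it by at most $n+1$. Hence, if $X$ has size $n-m$ and at least $n/4$ points in extremal orbits, then
\begin{equation}\label{grow}
\wt(X)\le n^C(Cn^{-\rho})^m\,b_n(M).
\end{equation}
Applying the same operations to a set of maximal weight, and using Lemma~\ref{var}, we obtain for large $n$
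\begin{equation}\label{reg}
\begin{aligned}
b_{n-m}(M)&\le n^C(Cn^{-\rho})^m\,b_n(M)&&(m\le n/2),\\
b_{n-m}(M)&\ge n^{-C}\,b_n(M)&&(m\text{ fixed}).
\end{aligned}
\end{equation}

\subsection{Large orbits}

\begin{lemma}\label{large}
There is $M_0\ge L$ with the following property. The sets of size $n$ with at least $n/2$ points in extremal orbits, and with exactly $m\geq1$ points in orbits larger than $M_0$, have weight at most $n^C\big(C(m/n)^\eta\big)^mb_n(M_0)$.
\end{lemma}

\begin{proof}
Write $X=X_0\sqcup X_1$, where $X_1$ is the union of the large orbits. Obtain $X_0^-$ from $X_0$ by rounding all multiplicities down to multiples of $E$. We use Lemma~\ref{roots}(ii) for cycle lengths up to $M_0$, Lemma~\ref{roots}(i) for the others, and then \eqref{grow}. This gives
\[
\wt(X)\le n^CC^m\,\wt(X_0^-)\,\frac{n^{\sum\kappa_jF_j(X_1)}}{|\Aut X_1|}\le n^CC^m\,b_n(M_0)\,\frac{n^{\sum\kappa_jF_j(X_1)-\rho m}}{|\Aut X_1|}.
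\]
There are $n^{O(1)}$ choices for $X_0$. When we sum over $X_1$ by Lemma~\ref{count}, an orbit $O$ contributes, by \eqref{D}, the factor
\[
(m/n)^{2g^*-1}\,n^{1-D+\omega|O|/2}\le(m/n)^{2g^*}\,n^{2-D+\omega|O|/2}.
\]
It suffices to show that this is at most $(m/n)^{\eta|O|}$ for large $|O|$. For $\omega<0$ this is clear. For $\omega=0$, \eqref{psi} gives $2g+e_sD\ge\mu|O|$. As $g\ge1$ implies $D>2$, all large orbits have $D\ge2$. The factor is then at most $(m/n)^{2g^*+D-2}$, and $2g^*+D-2\ge\mu|O|/e_s-4$.
\end{proof}

From now on we write $b_n=b_n(M_0)$.

\begin{proposition}\label{dich}
For every $A>0$ there is $M\ge M_0$ such that the following sets of size $n$ have weight $O(n^{-A}(b_n+G_n))$: those which have an orbit larger than $M$ and, if $\omega=0$, are not generic.
\end{proposition}

\begin{proof}
Let $n_0$ be the number of points in extremal orbits. By Lemma~\ref{large}, there is $u_1>0$ such that the sets with $n_0\ge(1-u_1)n$ contribute $O(n^{C-\eta M}b_n)$, with $C$ and $\eta$ independent of $M$. We may thus assume that $n_0<(1-u_1)n$.

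By Lemma~\ref{roots}(i), Lemma~\ref{count} and \eqref{D}, any family of sets of size $n$ has weight at most
\begin{equation}\label{crude}
C^nn^{\rho n}\max_X\prod_{O\subseteq X}n^{1-D(O)+\omega|O|/2}.
\end{equation}
By Lemma~\ref{extremal}, all exponents in the product are at most $0$. If $\omega<0$, they are at most $-\eta|O|$ for non-extremal $O$. In view of Lemma~\ref{var}, this settles the case $\omega<0$.

Let $\omega=0$. A non-generic set has $v>(\log n)^2$ in Proposition~\ref{main}. Choose $u_0>0$ small. For $v\le u_0n$, the bound given there is at most $n^C2^{-v}G_n$, which is acceptable. So is the bound for $v-n_0>n/\sqrt{\log n}$. We are left with sets for which $u_0n/2\le n_0<(1-u_1)n$, and which have $o(n)$ points in short faces outside their extremal orbits.

Write such a set as $X_0\sqcup X_1$. Here $X_0$ consists of extremal orbits with multiplicities divisible by $E$, and $X_1$ contains fewer than $E$ copies of each extremal orbit. All faces of $X_0$ have length at most $L$, and $X_1$ has $o(n)$ faces of such lengths. Hence Lemma~\ref{roots}(ii) gives $\wt(X)\le\ee^{o(n)}\wt(X_0)\wt(X_1)$. By Proposition~\ref{main}, summed over $v$, the possible sets $X_1$ of size $m$ have weight at most $m^CG_m$. So the total is at most
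\[
\ee^{o(n)}\max_mb_{n-m}G_m\le\ee^{o(n)}(b_n+G_n)\max_m\binom nm^{-\mu}.
\]
As $m/n$ is bounded away from $0$ and $1$, this is exponentially small compared with $b_n+G_n$.
\end{proof}

\subsection{The dominant quotient}
Assume now that $r\ne2$ or $a_1=a_2$. If $r\neq1$, then \eqref{ram} shows that all $z_j$ act trivially on an extremal orbit. So there is only one such orbit, the regular action of the finite first factor of $\bar\Gamma$, and $\gamma=1$.

For $r=1$ put $a=a_1$. The extremal orbits correspond to the factorizations $z_1\cdots z_\nu$ of an $a$-cycle with $f:=(\nu-1)a+1$ cycles in all. Call such an orbit \emph{pure} if only one factor is non-trivial.

\begin{lemma}\label{pure}
If $r=1$, then $\gamma=1$, and the maximizers are the $\nu$ point masses at the pure orbits.
\end{lemma}

\begin{proof}
These point masses have $\Psi=0$, and we may assume $\nu\ge2$. An extremal orbit satisfies $f/e_1\le D\le1$, so $\kappa_1\ge1-1/f$. Let $p$ be supported on extremal orbits. Jensen's inequality gives $\ee^{a\Psi(p)}\le\Sigma$, where $\Sigma$ is the sum, over the above factorizations of a fixed $a$-cycle, of $\prod v_{j,d}^{1-1/f}$. The product has one factor for each of the $f$ cycles.

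By the inequality of the means, this product is at most the average of the $f$ products $\prod v_{j,d}$ with one cycle left out. By \cite{GJ}, the number of factorizations in which $z_j$ has $c_{j,d}$ cycles of length $d$, and $F_j$ cycles in all, is
\[
a^{\nu-1}\prod_j\frac{(F_j-1)!}{\prod_dc_{j,d}!}.
\]
Take independent random walks $S^j$ with step distributions $(v_{j,d})_d$. Let $N_j\in\{1,\dots,a\}$ be the first time at which $S^j$ is at least $a$. Then
\begin{align*}
\Sigma&\le\frac{a^{\nu-1}}f\sum_{F_1+\dots+F_\nu=f}\ \sum_j\PP(S^j_{F_j-1}<a)\prod_{i\ne j}\frac{\PP(S^i_{F_i}=a)}{F_i}\\
&\le\frac{a^{\nu-1}}f\;\EE\Big(\mathbf 1_{\{\sum N_i\ge f\}}\sum_j\prod_{i\ne j}\frac1{N_i}\Big).
\end{align*}
The last sum is strictly decreasing in each $N_i$. When $\sum N_i=f$ it equals $f/\prod N_i$, and
\[
\prod_i\frac{N_i}a\ge1-\sum_i\frac{a-N_i}a=\frac1a .
\]
Hence $\Sigma\le1$. Equality requires $(N_i)$ to be almost surely a permutation of $(1,a,\dots,a)$. By independence, some $N_j$ is then almost surely $1$. This means $v_{j,a}=1$, so $p$ is the point mass at a pure orbit.
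\end{proof}

\begin{proposition}\label{quot}
If $r\ne2$ or $a_1=a_2$, then $b_n(M)\sim\nu h_n(\bar\Gamma)$ for each fixed $M\ge L$.
\end{proposition}

\begin{proof}
Fix one of the $\nu$ maximizers. If $r=1$, we take the pure orbit on which $z_1$ is non-trivial, the others being treated in the same way. Let $o_j$ be the order of $z_j$ on the chosen orbit. Thus $o_j=1$, except that $o_1=a$ if $r=1$. The orbit is the regular action of the group $Q=\Lambda/\langle\!\langle z_j^{o_j}\rangle\!\rangle$ of order $L$, and $\rho=\sum\kappa_j/o_j-1/L$.

Call a cycle of $z_j$ \emph{tame} if its length divides $o_j$, and \emph{wild} otherwise. An orbit is wild if it has a wild cycle. The sets without wild orbits are the $Q$-sets, and those of size $n$ have weight $h_n(\bar\Gamma)$. By Lemma~\ref{var}, it suffices to prove the following. For $1\le m\le n/2$, the sets counted by $b_n(M)$ with exactly $m$ points in wild orbits have weight at most $\big(C(m/n)^\eta\big)^mh_n(\bar\Gamma)$.

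Fix the wild part $X_1$, and write $m=n^\theta$. Put $\theta_c=d/o_j$ for a tame $d$-cycle $c$ of $z_j$, and $\theta_c=0$ for a wild one. We sum over the remaining $Q$-set by Lemma~\ref{roots}(iv), and treat wild cycles by Lemma~\ref{roots}(i). The result is at most
\[
C^m\,\frac{h_{n-m}(\bar\Gamma)}{|\Aut X_1|}\prod_j\prod_{c}n^{\kappa_j\max(\theta,\theta_c)},
\]
where $c$ runs over the cycles of $z_j$ on $X_1$. By \eqref{Hay}, $h_{n-m}(\bar\Gamma)\le(Cn^{-\rho})^mh_n(\bar\Gamma)$. When we sum over $X_1$ by Lemma~\ref{count}, a wild orbit $O$ contributes $n^{\xi(\theta)}$, where
\[
\xi(\theta)=(2g^*-1)\theta-\rho|O|+\sum_j\sum_c\kappa_j\max(\theta,\theta_c).
\]
This function is convex, and $\xi(1)=1-D+\omega|O|/2\le0$. Only finitely many $O$ occur. So if $\xi(0)<0$ for each of them, then $\xi(\theta)\le-\eta(1-\theta)|O|$, which gives the required bound.

Let $t_j$ be the number of points of $O$ in wild cycles of $z_j$, and let $F'\ge1$ be the total number of wild cycles. Put $\partial'=\partial+\sum(1-d/o_j)$, summed over the tame cycles. Then $\xi(0)=|O|/L-\sum\kappa_jt_j/o_j$. Comparing Euler's formula for $O$ and for $Q$ gives
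\[
2|O|/L=2-2g-\partial'-F'+\sum_jt_j/o_j.
\]
Therefore
\[
\xi(0)=1-g-\frac{\partial'}2-\frac{F'}2-\sum_j\Big(\frac12-\frac1{e_j}\Big)\frac{t_j}{o_j}.
\]
We claim that some $j$ with $o_j=1$ and $e_j\ge3$ has $t_j\ge2$, so that the last sum is at least $\frac13$.
\begin{itemize}
\item If $r=0$, at least two $z_j$ are non-trivial on $O$, and at most one $e_j$ equals $2$.
\item If $r=1$, some $z_j$ with $j\ge2$ is non-trivial on $O$. The condition $\omega\le0$ reads $1/(ae_1)+\sum_{j\ge2}1/e_j\le1/a$, so $e_j>a\geq2$.
\item If $r\ge2$, all $e_j$ are at least $3$, by the last paragraph of the proof of Lemma~\ref{extremal}.
\end{itemize}
Hence $\xi(0)<0$ if $F'\ge2$, if $g\ge1$, or if $\partial'>0$ (in which case $\partial'\ge\frac12$).

Suppose finally that $F'=1$ and $g=\partial'=0$. Regard $O$ as a branched cover of the sphere with $k$ marked points. Since this cover is a sphere, a point stabilizer in $\Lambda$ is normally generated by the loops around the preimages of the marked points. These loops are conjugates of the $x_i^{a_i}$ and of powers of the $z_j^{o_j}$, since the only wild cycle has $o_j=1$. So they are trivial in $Q$, and the cover factors through the sphere belonging to the regular action of $Q$. The resulting map between spheres has exactly one ramification point. This contradicts the Riemann--Hurwitz formula.
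\end{proof}

\section{Subgroup growth}\label{S6}

The transitive actions of $\Gamma$ contribute $s_n(\Gamma)/n$ to $h_n(\Gamma)$. Those with an invariant subset of size $m$ contribute at most $h_m(\Gamma)h_{n-m}(\Gamma)$. We shall use the following estimate.

\begin{lemma}\label{conv}
Let $\tau,\gamma'>0$ and $f_n=(n!)^\tau\gamma'^{\,n}\ee^{o(n)}$. Suppose that $f_{n-m}\le Cn^c(Cn^{-\tau})^mf_n$ for $m\le n/2$. Then, for fixed $J\geq1$,
\[
\sum_{J\le m\le n/2}f_mf_{n-m}\ll n^{c-\tau J}f_n .
\]
\end{lemma}

\begin{proof}
Choose $u>0$ small. For $m\le un$, bound the term by $n^c\big(C(m/n)^\tau\big)^mf_n$. For $m>un$, bound it by $\binom nm^{-\tau}\ee^{o(n)}f_n$.
\end{proof}

\subsection{The generic case}

\begin{lemma}\label{generic}
Let $\omega\ge0$. The weight of the generic sets of size $n$ has an asymptotic expansion $\delta G_n\{1+\sum_{i\ge1}c_i'n^{-i/m_\Gamma}\}$. The same holds if the bound $(\log n)^2$ in the definition is replaced by $2(\log n)^2$.
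\end{lemma}

\begin{proof}
Let $y\in S_n$ be uniformly distributed. Let $\mathcal G_j$ be the event that $y^{e_j}$ has at most the permitted number of points in short cycles. By \eqref{Frob}, the weight in question is
\[
G_n\sum_\chi\chi(1)^{2-k}\prod_i\EE\chi(x_i)\prod_j\EE\big(\chi(y^{e_j})\mathbf 1_{\mathcal G_j}\big).
\]
By (b) and (c), each term is $O(\chi(1)^{-\mu+2k\varepsilon})$. Fix $\Delta$. If $\max(\lambda_1,\lambda_1')<n-\Delta$ and $n$ is large, then $\chi_\lambda(1)\ge n^\Delta$. By (a), these characters contribute $O(n^{-\mu\Delta/2})$ to the sum.

For the other characters, $\chi(1)\le n^\Delta$. If $\mathcal G_j$ fails, then $y$ has at least $b=\lceil(\log n)^2/(e_j\ell)\rceil$ cycles of length less than $e_j\ell$. This has probability at most $C^b/b!$, which is smaller than every power of $1/n$. So we may drop the indicators $\mathbf 1_{\mathcal G_j}$.

The boundedly many terms now left are evaluated in \cite[proof of Theorem 3]{MSP}, by an argument which needs only $\mu>0$. The result is as follows. For fixed $(\lambda_2,\lambda_3,\dots)$, the term of $\chi_\lambda$ has an expansion in powers of $n^{-1/m_\Gamma}$, and is $O(n^{-\mu(n-\lambda_1)})$. The term of $\chi_{\lambda'}$ equals that of $\chi_\lambda$ if $\delta=2$, and is smaller than every power of $1/n$ if $\delta=1$. Since $\Delta$ is arbitrary, the lemma follows.
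\end{proof}

\begin{proof}[Proof of Theorem A]
By Proposition~\ref{main}, the non-generic sets have weight at most
\[
n^CG_n\sum_{v>(\log n)^2}(Cv^{-\eta})^v=O(n^{-A}G_n)
\]
for every $A$. So $h_n=h_n(\Gamma)$ has the expansion of Lemma~\ref{generic}. We pass to $s_n(\Gamma)$ as in \cite{M96,MSP}. We have $\sum s_n(\Gamma)\xi^n/n=\log\sum h_n\xi^n$. Lemma~\ref{conv}, with $\tau=\mu$ and $c=0$, verifies the hypothesis of Bender's theorem \cite{Ben}. That theorem gives, for each fixed $J$,
\[
s_n(\Gamma)/n=\sum_{0\le m<J}d_mh_{n-m}+O(h_{n-J}),\qquad\text{where }\sum d_m\xi^m=\Big(\sum h_m\xi^m\Big)^{-1}.
\]
Finally, $G_{n-m}/G_n$ has an expansion in powers of $n^{-1/m_\Gamma}$ with leading order $n^{-\mu m}$, by \cite{M96,M97}.
\end{proof}

\subsection{Proof of Theorem B}
If $\omega=0$, a generic set has $o(n)$ points in extremal orbits. So by \eqref{logwt}, for every fixed $M$,
\begin{equation}\label{overlap}
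\text{the generic sets counted by }b_n(M)\text{ have weight }o(G_n).
\end{equation}
If $\omega<0$, then $G_n=o(b_n)$. In both cases, Propositions~\ref{dich} and \ref{quot} and Lemma~\ref{generic} give
\[
h_n(\Gamma)\sim\delta G_n+\nu h_n(\bar\Gamma).
\]
By \eqref{Hay} and Lemma~\ref{var}, this sequence satisfies the hypotheses of Lemma~\ref{conv} with $\tau=\rho$ and $c=0$. Hence $s_n(\Gamma)\sim nh_n(\Gamma)$. Likewise $s_n(\bar\Gamma)\sim nh_n(\bar\Gamma)$, and $s_n(\Lambda)\sim nG_n$ if $\mu>0$. If $\mu=0$, both $s_n(\Lambda)$ and $nG_n$ are negligible.\qed

\subsection{Proof of Theorem C}\label{last}
Here $\mu>0$. We do not claim that most actions of $\Gamma$ are transitive. It is enough to lose only a power of $n$.

\begin{lemma}\label{trans}
There are $C$ and $M_1$ such that $s_n(\Gamma_M)\ge n^{-C}b_n$ for all $M\ge M_1$ and all large $n$.
\end{lemma}

\begin{proof}
We first show that there is $J_1$ with the following property. For all $m\ge J_1$ and $d\le M_0$, there is a $\Gamma$-set $Z_{m,d}$ of size $m$ on which $\Lambda$ is transitive and $y_1$ has a cycle of length $e_1d$.

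Choose classes $\mathbf c_j$ of $S_m$, each with one cycle of length $m-O(1)$ prime to $2E$. Let $\mathbf c_1$ have $2e_1$ further cycles of length $d$, and let all other points be fixed. These classes are even and consist of $e_j$-th powers, and the elements of $\mathbf c_1$ have roots of the required kind. By \eqref{Frob} and (a)--(c), the number of $\Lambda$-actions with $z_j\in\mathbf c_j$ for all $j$, divided by $m!$, is
\[
G_m\prod_j\frac{|\mathbf c_j|}{m!}\Big(1+\prod_i\EE\,\mathrm{sgn}(x_i)+o(1)\Big)\asymp G_mm^{-s}.
\]
Here $\EE\,\mathrm{sgn}(x_i)$ is $1$ for odd $a_i$, and is $o(1)$ for even $a_i$ by \cite[Lemma 15(iii)]{MSP}. An intransitive action of this kind has an orbit of size $m-i$, where $1\le i\le O(1)$. By the same formula these actions contribute $O(G_{m-1}m^{-s})$. So $Z_{m,d}$ exists for large $m$.

Put $N=n-J_1$. By \eqref{reg} and Lemma~\ref{conv}, there is a constant $J$ such that at least half of $b_N$ comes from actions with a $\Gamma$-orbit of size greater than $N-J$. Hence, for some $N'\in(N-J,N]$, the transitive $\Gamma$-actions on $N'$ points whose $\Lambda$-orbits have size at most $M_0$ contribute $\gg b_N\ge n^{-C}b_n$.

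Take such an action $U$. Let $c$ be the cycle of $z_1$ through the point $1$, and let $d\le M_0$ be its length. Place $Z=Z_{n-N',d}$ on the remaining $n-N'$ points. The distinguished cycle of $y_1$ on $Z$ splits into $e_1\geq2$ cycles of $z_1$; let $c'$ be one of them. Conjugate $y_1$ by an involution which interchanges $c$ and $c'$, fixes all other points, and commutes with $z_1$. This does not change the action of $\Lambda$, so we obtain an action of $\Gamma$ on $n$ points.

This action is transitive. Indeed, the $\Gamma$-orbit containing $Z$ contains $c$ and the rest of the old $y_1$-cycle through $c$. Its intersection with $U$ is therefore invariant under the old action. The construction is injective once the choices are made by a fixed rule, and all $\Lambda$-orbits have size at most $M_1=\max(M_0,J_1+J)$. The lemma follows.
\end{proof}

The $\Lambda$-orbits in an action of $\Gamma_M$ have bounded size. So Lemmas~\ref{var} and \ref{trans} give the formula for $s_n(\Gamma_M)$. Apply Proposition~\ref{dich} with $A=C+2$, where $C$ is the constant of Lemma~\ref{trans}, and take $M\geq M_1$. Then all but $o(s_n(\Gamma_M)+nG_n)$ subgroups of index $n$ come from $\Gamma_M$ or, if $\omega=0$, from generic sets. For $\omega<0$ this proves the theorem.

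For $\omega=0$, in view of \eqref{overlap} and Lemma~\ref{generic}, it remains to see that the intransitive $\Gamma$-actions on generic sets contribute $o(G_n)$. Split such an action into parts of sizes $m\le n/2$ and $n-m$. For fixed $u>0$, the possible parts of size $N\ge un$ have weight $O(G_N)$, by the second form of Lemma~\ref{generic}. Those of size $m\le un$ have weight at most $(Cm^\mu)^m$, by \eqref{crude}. Summing as in Lemma~\ref{conv} gives $O(n^{-\mu}G_n)$.\qed

\medskip
As an example, take $\Gamma=\langle x_1,x_2,y\mid x_1^2=x_2^4=x_1x_2y^e=1\rangle$ with $e\ge3$. Then $L=4$ and $\omega=(3-e)/(2e)$. The only extremal orbit is $x_1=(12)(34)$, $x_2=(1234)$. It has two automorphisms, and $z_1$ has cycle type $(2,1,1)$ on it. So \eqref{Psi} gives $\gamma=2^{-\rho}$, with $\rho=\frac12-\frac3{4e}$. For $e=3$ the first term in Theorem C dominates, and $s_n(\Gamma)\sim s_n(C_2*C_4)$. For $e\ge4$ we obtain
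\[
s_n(\Gamma)=(n!/2^n)^{\frac12-\frac3{4e}}\,\ee^{o(n)}.
\]
No exponential factor of this kind occurs for free products of finite groups.

\end{document}
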